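\documentclass[11pt,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\R}{\mathbb{R}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\Wp}{\mathsf{W}_p}
\newcommand{\GWp}{\mathsf{W}_p^{(\sigma)}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\dto}{\stackrel{d}{\to}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]

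\begin{document}

\title[Sharp limit theory for smooth Wasserstein distances]{Sharp conditions for limit distributions of smooth $p$-Wasserstein distances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Goldfeld, Kato, Nietert, and Rioux found the limit distributions of the Gaussian-smoothed empirical $p$-Wasserstein distance under a sub-Gaussian assumption. We determine exactly when their one-sample null limit theorem holds, for every $1<p<\infty$ and every dimension $d$. For $p\le2$ it holds for all distributions with finite $p$th moment, provided the limit is allowed to be infinite. For $p>2$ this is false, and we give an explicit necessary and sufficient condition. As a consequence, we find the optimal sub-Gaussian constant for each $p$. Under the alternative, we prove asymptotic normality when both distributions have a finite moment of order greater than $2p+(d-2\min\{p,2\})_+$, and we show that this threshold cannot be lowered for any $p$ or $d$.
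\end{abstract}

\keywords{Dual Sobolev space, Gaussian smoothing, limit distribution, moment condition, Wasserstein distance}
\subjclass{60F05, 60B12, and 62E20}

\maketitle

\section{Introduction}

\subsection{Overview}
Let $1<p<\infty$, let $q$ be the conjugate index, and let $\cP_p$ be the set of probability measures on $\R^d$ with finite $p$th moment. The $p$-Wasserstein distance and its smooth version are
\[
\Wp(\mu,\nu)=\inf_{\pi}\Big[\int|x-y|^p\,d\pi(x,y)\Big]^{1/p},\qquad \GWp(\mu,\nu)=\Wp(\mu*\gamma_\sigma,\nu*\gamma_\sigma),
\]
where $\pi$ ranges over the couplings of $\mu$ and $\nu$, and $\gamma_\sigma=N(0,\sigma^2I_d)$ has density $\phi_\sigma$. Smoothing makes it possible to estimate the distance at rate $n^{-1/2}$ in every dimension. This paper asks for which distributions the associated limit theorems are true.

Let $\hat\mu_n$ and $\hat\nu_n$ be the empirical distributions of independent samples $X_1,\dots,X_n\sim\mu$ and $Y_1,\dots,Y_n\sim\nu$, and let $X\sim\mu$. Goldfeld, Kato, Nietert, and Rioux \cite[Theorem 1.1]{GKNR} proved that
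\begin{equation}\label{eq:null}
\sqrt n\,\GWp(\hat\mu_n,\mu)\dto\sL_p(\mu):=\sup\big\{G_\mu(\varphi):\varphi\in C_0^\infty,\ \|\nabla\varphi\|_{L^q(\mu*\gamma_\sigma)}\le1\big\},
\end{equation}
where $G_\mu$ is the centered Gaussian process with covariance $\Cov_\mu(\varphi_1*\phi_\sigma,\varphi_2*\phi_\sigma)$. They also proved a two-sample version, and asymptotic normality when $\mu\ne\nu$. In all cases their hypothesis on $\mu$ is equivalent to requiring
\begin{equation}\label{eq:subG}
\E\big[e^{a|X|^2/(2\sigma^2)}\big]<\infty
\end{equation}
for some $a>2(p-1)$.

The variable $\sL_p(\mu)$ makes sense for every $\mu$, and it is either a.s.\ finite or a.s.\ infinite. We therefore read \eqref{eq:null} as convergence in $[0,\infty]$. To state our criterion, let $f$ be the density of $\rho=\mu*\gamma_\sigma$, and set
\[
\ell_x(y)=\frac{\phi_\sigma(y-x)}{f(y)},\qquad s(y)=\big(\E[\ell_X(y)^2]\big)^{1/2},\qquad \lambda(y)=\Big(1+2\log\frac{\phi_\sigma(0)}{f(y)}\Big)^{1/2}.
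\]
With $\Theta(u)=u^p\wedge u$, consider the conditions
\begin{gather}
\int(s/\lambda)^p\,d\rho<\infty,\tag{J}\label{J}\\
n\,\E[e_n(X)\wedge1]\to0,\qquad\text{where}\quad e_n(x)=n^{p/2}\int\Theta(\ell_x/n)\,\lambda^{-p}\,d\rho.\tag{N}\label{N}
\end{gather}
Condition \eqref{N} is equivalent to $\sum_{i=1}^ne_n(X_i)\to0$ in probability. Informally, it says that the transport costs caused by individual observations are negligible in total. Finally, set
\[
\alpha=p\wedge2,\qquad m_*=2p+(d-2\alpha)_+.
\]

\begin{theorem}[Main results]\label{thm:main}
Let $1<p<\infty$, $d\ge1$, $\sigma>0$, and $\mu,\nu\in\cP_p$.
\begin{enumerate}[(i)]
\item (One-sample null case, $p\le2$) The convergence \eqref{eq:null} always holds. In particular, $\sqrt n\,\GWp(\hat\mu_n,\mu)$ is tight if and only if $\sL_p(\mu)<\infty$.

\item (One-sample null case, $p>2$) We have $\sL_p(\mu)<\infty$ if and only if \eqref{J} holds, and this forces $\mu$ to be sub-Gaussian. If \eqref{J} fails, then \eqref{eq:null} holds with an infinite limit. If \eqref{J} holds, then \eqref{eq:null} holds if and only if \eqref{N} does.

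\item (Two-sample null case) If $\nu=\mu$ and \eqref{eq:null} holds, then $\sqrt n\,\GWp(\hat\mu_n,\hat\nu_n)\dto\sqrt2\,\sL_p(\mu)$.

\item (Alternative case) Suppose that $\mu\neq\nu$ have finite moments of some order $m>m_*$. Let $(g,g^c)$ be optimal transport potentials for $\Wp^p(\mu*\gamma_\sigma,\nu*\gamma_\sigma)$, and let $W=\GWp(\mu,\nu)$. Then
\begin{align*}
\sqrt n\big(\GWp(\hat\mu_n,\nu)-W\big)&\dto N\Big(0,\frac{\Var_\mu(g*\phi_\sigma)}{p^2W^{2(p-1)}}\Big),\\
\sqrt n\big(\GWp(\hat\mu_n,\hat\nu_n)-W\big)&\dto N\Big(0,\frac{\Var_\mu(g*\phi_\sigma)+\Var_\nu(g^c*\phi_\sigma)}{p^2W^{2(p-1)}}\Big).
\end{align*}

\item (Sharpness under the alternative) For every $m<m_*$, and also for $m=2p$, there exist $\mu\ne\nu$ in $\cP_p$ with finite $m$th moments for which neither sequence in (iv) is tight.
\end{enumerate}
\end{theorem}

Condition \eqref{N} cannot be dropped for any $p>2$. It can fail under \eqref{J} even when $\mu$ is Gaussian (Proposition \ref{prop:gauss}). We also show in Theorem \ref{thm:subG} that the best constant that can replace $2(p-1)$ in the hypothesis \eqref{eq:subG} is
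\begin{equation}\label{eq:ap}
a_p=\begin{cases}(p-1)\big/\big(1+\sqrt{p(2-p)}\big),&1<p\le2,\\ p-1+\sqrt{p(p-2)},&p\ge2.\end{cases}
\end{equation}

Three ideas drive the proofs. First, a duality argument turns finiteness of $\sL_p(\mu)$ into a random solution of the continuity equation, which is all that is needed for $p\le2$. Second, for $p>2$, Condition \eqref{J} implies a weighted Poincar\'e inequality for $\rho$. We use it to linearize the contribution of $X_i$ where $\ell_{X_i}\le n$, and we transport the remaining mass separately. A local lower bound on the transport cost shows that this loses nothing. Third, under the alternative, we cut the optimal coupling into dyadic pieces, and on each piece we majorize the empirical potentials by functions from a class of small entropy.

\subsection{Literature review}
Parametric rates for $\GWp$ were established in \cite{GGNP,NGK}. For $p=2$, Block, Jia, Polyanskiy, and Rakhlin \cite{BJPR} located the sub-Gaussian threshold for the rate, which corresponds to $a_2=1$. Rates under polynomial moments are studied in \cite{CMP}.

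The closest work on null limits after \cite{GKNR} is that of Wang \cite{Wang}, who treats smooth adapted distances. For a single time period, the results there give \eqref{eq:null} at every $\sigma$ when $p\le2$ and $\mu$ is a bounded perturbation of a strongly log-concave law. They also give divergence when $p>2$, $d=1$, $\mu=N(0,\tau^2)$, and $(p-2)\tau^2>\sigma^2$. We know of no earlier necessary and sufficient condition for \eqref{eq:null}. Our criteria have two classical models. One is the functional $J_p$ of Bobkov and Ledoux \cite{BL} for unsmoothed distances on the line. The other is the central limit theorem (CLT) in $L^p$, which for $p>2$ requires a tail condition besides the existence of the Gaussian limit \cite{PZ,LT}.

Under the alternative, the weakest assumption known to us is that of Yang and Zhang \cite{YZ}, who require moments of order greater than $2p+d$. Our threshold is lower by $\min\{d,2p,4\}$. For example, when $p=2$ it is $\max\{4,d\}$ instead of $d+4$. The idea of cutting an optimal coupling into bounded pieces comes from Staudt and Hundrieser \cite{SH}, who used it to derive rates without smoothing. The use of semiconcavity and of the exponent $\alpha$ follows \cite{MNW,HSM}.

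\subsection{Organization}
Section \ref{sec:background} lists the known results that we use. Section \ref{sec:limit} derives Theorem \ref{thm:main} from a series of propositions, and Section \ref{sec:subG} applies it to sub-Gaussian distributions. The deferred proofs are in Section \ref{sec:proofs}. Section \ref{sec:conclusion} records what remains open.

\subsection{Notation}
All our statements are invariant under a common rescaling of $\mu$, $\nu$, and $\sigma$, so we take $\sigma=1$ except in the statements of Section \ref{sec:subG}. We write $\phi=\phi_1$, $\gamma^x=N(x,I_d)$, and
\[
\rho=\mu*\gamma_1,\qquad\rho_n=\hat\mu_n*\gamma_1,\qquad\eta=\nu*\gamma_1.
\]
Let $B(x,r)$ be the closed ball, $B_r=B(0,r)$, and $\jb{y}=(1+|y|^2)^{1/2}$. The first coordinate vector is $\mathbf e$. We write $\kappa(u)=\int u\,d\kappa$, $\|\cdot\|_r$ for the norm of $L^r(\rho)$, and $(\cdot,\cdot)_\mu$ for the inner product of $L^2(\mu)$. Positive constants $c,C$ may change from line to line. They may depend on $p,d,\mu,\nu$, but not on $n$.

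\section{Background}\label{sec:background}

\subsection{Optimal transport potentials}
The $c$-transform of $g$ is $g^c(y)=\inf_x\{|x-y|^p-g(x)\}$.

\begin{lemma}\label{lem:duality}
Let $\kappa,\kappa'\in\cP_p$ have positive Lebesgue densities.
\begin{enumerate}[(i)]
\item (\cite[Theorem 5.10]{Villani}, \cite[Theorem 3.3]{GM}, \cite[Corollary 2.7]{dBGL}) There is $g=g^{cc}\in L^1(\kappa)$ with $g^c\in L^1(\kappa')$ and $\Wp^p(\kappa,\kappa')=\kappa(g)+\kappa'(g^c)$. The potentials $g,g^c$ are finite and locally Lipschitz, and $g$ is unique up to an additive constant. The optimal coupling is unique, and $g(x)+g^c(y)=|x-y|^p$ on its support.
\item (\cite[Theorem 3.4]{dBGL}) Let $g_n$ be potentials for pairs $(\kappa_n,\kappa_n')$ of the same kind that converge weakly to $(\kappa,\kappa')$. Then $g_n-b_n\to g$ locally uniformly for some constants $b_n$.
\end{enumerate}
\end{lemma}

\subsection{Dual Sobolev spaces}
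For a probability measure $\kappa$, let $\dot H^{-1,p}(\kappa)$ be the Banach space of linear functionals $h$ on $C_0^\infty$ with finite norm $\sup\{h(\varphi):\|\nabla\varphi\|_{L^q(\kappa)}\le1\}$. Set $H=\dot H^{-1,p}(\rho)$. By the Hahn--Banach theorem, the contraction
\[
\cQ:L^p(\rho;\R^d)\to H,\qquad(\cQ v)(\varphi)=\int\nabla\varphi\cdot v\,d\rho,
\]
is onto. In particular, $H$ is separable.

\begin{lemma}\label{lem:compare}
The following hold.
\begin{enumerate}[(i)]
\item (\cite{DNS}, \cite[Proposition 2.1]{GKNR}) If $\kappa_0,\kappa_1\in\cP_p$ are absolutely continuous with respect to $\kappa$ and $d\kappa_0/d\kappa\ge b>0$, then $\Wp(\kappa_0,\kappa_1)\le pb^{-1/q}\|\kappa_1-\kappa_0\|_{\dot H^{-1,p}(\kappa)}$.
\item (\cite[Lemma 3.2]{GKNR}) If $h_1,h_2\in H$ are finite signed measures with $h_i\ll\rho$ and $\rho+h_i\in\cP_p$, then $t^{-1}\Wp(\rho+th_1,\rho+th_2)\to\|h_1-h_2\|_H$ as $t\downarrow0$.
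\end{enumerate}
\end{lemma}

\subsection{Probabilistic tools}
Let $(\psi_j)$ be an orthonormal basis of the mean-zero subspace of $L^2(\mu)$, and let $(\xi_j)$ be independent standard normal variables. We realize the Gaussian process as $G_\mu(\varphi)=\sum_j\xi_j(\varphi*\phi,\psi_j)_\mu$. The supremum defining $\sL=\sL_p(\mu)$ is taken over a countable symmetric set $\cD$ that is dense in $\{\varphi\in C_0^\infty:\|\nabla\varphi\|_q\le1\}$ for the $C^1$ norm. Then
\begin{equation}\label{eq:GL}
|G_\mu(\varphi)|\le\sL\,\|\nabla\varphi\|_q\quad\text{a.s., for each nonzero }\varphi\in C_0^\infty,
\end{equation}
so the choice of $\cD$ is immaterial. By the Gaussian zero-one law and Fernique's theorem, either $\sL=\infty$ a.s.\ or $\sL$ has moments of all orders.

We also use Rosenthal's inequality, the CLT for bounded i.i.d.\ variables in $L^p$ with $p\ge2$, and the Gaussian $L^q$ Poincar\'e inequality; see \cite{LT,Bog}. Finally, if $w_j\ge0$ are finitely many constants and $\Prob(E_j)\ge b$ for all $j$, then
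\begin{equation}\label{eq:reverse}
\Prob\Big(\sum_jw_j\one_{E_j}\ge\frac b2\sum_jw_j\Big)\ge\frac b2,
\end{equation}
because the random sum is at most $\sum_jw_j$ and has mean at least $b\sum_jw_j$.

\section{Limit distribution theory}\label{sec:limit}

\subsection{Preliminaries}\label{sec:prelim}
The results of this subsection hold for all $1<p<\infty$ and $\mu\in\cP_p$. The first shows that $f$ and $s$ vary by a bounded factor over distances of order $1/\lambda$.

\begin{lemma}[Local scale]\label{lem:density}
The function $\lambda\ge1$ is $1$-Lipschitz and tends to infinity at infinity. Moreover, $|\nabla\log f|\le\lambda$ and $|\nabla s|\le(\E|\nabla\ell_X|^2)^{1/2}\le2\lambda s$.
\end{lemma}

The next lemma is the delta method of \cite{GKNR}, extended to measures that need not be Gaussian mixtures.

\begin{lemma}[Linearization]\label{lem:linear}
Let $\kappa_n,\kappa_n'\in\cP_p$ be random absolutely continuous measures such that $\sqrt n(\kappa_n-\rho,\kappa_n'-\rho)\dto(h,h')$ in $H\times H$. Then $\sqrt n\,\Wp(\kappa_n,\kappa_n')\dto\|h-h'\|_H$.
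\end{lemma}

\begin{lemma}[Lower bounds]\label{lem:lower}
Let $\rho_n'$ be either $\rho$ or an independent copy of $\rho_n$.
\begin{enumerate}[(i)]
\item If $\sL=\infty$, then $\sqrt n\,\Wp(\rho_n,\rho_n')\to\infty$ in probability.
\item Suppose that $\sL<\infty$ and that \eqref{eq:null} holds. Let $\pi_n$ be the optimal coupling of $\rho$ and $\rho_n$. Then, for any $R_n\to\infty$,
\[
\int_{(B_{R_n}\times B_{R_n})^c}|y-y'|^p\,d\pi_n(y,y')=o_\Prob(n^{-p/2}).
\]
\end{enumerate}
\end{lemma}

\begin{definition}
A \emph{velocity field} for $\mu$ is a measurable map $(x,y)\mapsto V_x(y)\in\R^d$ such that $\E V_X(y)=0$ for a.e.\ $y$,
\begin{equation}\label{eq:energy}
\int\big(\E|V_X(y)|^2\big)^{p/2}\,d\rho(y)<\infty,
\end{equation}
and, for each $\varphi\in C_0^\infty$, we have $(\gamma^x-\rho)(\varphi)=\int\nabla\varphi\cdot V_x\,d\rho$ for $\mu$-a.e.\ $x$.
\end{definition}

\begin{proposition}[Finiteness of the limit]\label{prop:velocity}
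We have $\sL<\infty$ if and only if $\mu$ has a velocity field. In that case $G_\mu$ has a version that is a Gaussian element of $H$, and $\sL=\|G_\mu\|_H$.
\end{proposition}

\begin{example}[Polynomial tails]
Let $d=1$, and let $F$ be the distribution function of $\rho$. The field $V_x(y)=(\rho-\gamma^x)((-\infty,y])/f(y)$ satisfies $\E V_X^2\le F(1-F)/f^2$. Hence $\sL<\infty$ whenever $\int[F(1-F)]^{p/2}f^{1-p}\,dy<\infty$. For $p<2$ this covers Student distributions with more than $2p/(2-p)$ degrees of freedom.
\end{example}

\subsection{Limit distributions under the null}\label{sec:null}
For $p\le2$, a velocity field yields weak convergence of the smooth empirical process.

\begin{proposition}\label{prop:small}
If $p\le2$ and $\sL<\infty$, then $\sqrt n(\rho_n-\rho)\dto G_\mu$ in $H$.
\end{proposition}

For $p>2$ we need three results.

\begin{proposition}[Weighted Poincar\'e inequality]\label{prop:J}
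Let $p>2$. Then $\sL<\infty$ if and only if \eqref{J} holds. In that case $\mu$ is sub-Gaussian, $\lambda(y)\asymp\jb y$, and every bounded Lipschitz $\varphi$ satisfies
\begin{equation}\label{eq:poincare}
\inf_{b\in\R}\|\lambda(\varphi-b)\|_q\le C\|\nabla\varphi\|_q.
\end{equation}
\end{proposition}

\begin{proposition}[Truncation]\label{prop:suff}
Let $p>2$, and assume \eqref{J} and \eqref{N}. There are absolutely continuous $\tilde\rho_n\in\cP_p$, depending only on $X_1,\dots,X_n$, such that $\Wp(\rho_n,\tilde\rho_n)=o_\Prob(n^{-1/2})$ and $\sqrt n(\tilde\rho_n-\rho)\dto G_\mu$ in $H$.
\end{proposition}

\begin{proposition}[Necessity]\label{prop:nec}
Let $p>2$. If \eqref{J} and \eqref{eq:null} hold, then so does \eqref{N}.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}, Parts (i)--(iii)]
If $\sL=\infty$, both null limits follow from Lemma \ref{lem:lower}(i). Suppose that $\sL<\infty$. For $p\le2$, apply Proposition \ref{prop:small} and Lemma \ref{lem:linear}, with $\kappa_n=\rho_n$ and with $\kappa_n'$ equal to $\rho$ or to an independent copy of $\kappa_n$. In the second case, note that the difference of two independent copies of $G_\mu$ has the law of $\sqrt2\,G_\mu$. For $p>2$, under \eqref{N}, argue in the same way with $\kappa_n=\tilde\rho_n$ and use the triangle inequality. The other claims are Propositions \ref{prop:J} and \ref{prop:nec}.
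\end{proof}

\subsection{Limit distributions under the alternative}\label{sec:alt}
Let $\eta_n=\eta$ in the one-sample case and $\eta_n=\hat\nu_n*\gamma_1$ in the two-sample case. With $(g,g^c)$ the potentials for $(\rho,\eta)$, set
\[
\Delta_n=\Wp^p(\rho_n,\eta_n)-\rho_n(g)-\eta_n(g^c)\ge0,
\]
so that
\begin{equation}\label{eq:expansion}
\Wp^p(\rho_n,\eta_n)-\Wp^p(\rho,\eta)=(\rho_n-\rho)(g)+(\eta_n-\eta)(g^c)+\Delta_n.
\end{equation}
For $r\ge1$, let $\omega(r)=r^{m_*/2}$ if $d\ne2\alpha$, and $\omega(r)=r^{m_*/2}(1+\log r)$ if $d=2\alpha$.

\begin{proposition}[Negligible remainder]\label{prop:alt}
Suppose that
\begin{equation}\label{eq:tail}
\sum_{k\ge0}\omega(2^k)\sqrt{\mu(B_{2^k}^c)+\nu(B_{2^k}^c)}<\infty.
\end{equation}
Then $g\in L^2(\rho)$, $g^c\in L^2(\eta)$, and $\Delta_n=o_\Prob(n^{-1/2})$.
\end{proposition}

\begin{proposition}[Counterexamples]\label{prop:counter}
Let $m<m_*$ or $m=2p$. There are $\mu\ne\nu$ in $\cP_p$ with finite $m$th moments such that $g\in L^2(\rho)$ and $g^c\in L^2(\eta)$, while $\sqrt n\,\Delta_n$ is not tight for either choice of $\eta_n$.
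\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}, Parts (iv) and (v)]
When $g\in L^2(\rho)$ and $g^c\in L^2(\eta)$, Jensen's inequality gives $g*\phi\in L^2(\mu)$ and $g^c*\phi\in L^2(\nu)$. The classical CLT then applies to the linear terms in \eqref{eq:expansion}. Moments of order $m>m_*$ imply \eqref{eq:tail}, so Part (iv) follows from Proposition \ref{prop:alt} and the delta method at $W^p>0$. For the pairs in Proposition \ref{prop:counter}, $\sqrt n$ times the left side of \eqref{eq:expansion} is not tight. Since $t\mapsto t^p$ is locally Lipschitz, Part (v) follows.
\end{proof}

\section{Sub-Gaussian and Gaussian distributions}\label{sec:subG}

We now apply the criteria to distributions with Gaussian-type tails. Recall $a_p$ from \eqref{eq:ap}, and note that $a_p<2(p-1)$ for every $p>1$.

\begin{theorem}[Optimal sub-Gaussian constant]\label{thm:subG}
Let $1<p<\infty$ and $d\ge1$. If \eqref{eq:subG} holds for some $a>a_p$, then \eqref{eq:null} holds with a finite limit. For every $0<a<a_p$, some $\mu$ satisfying \eqref{eq:subG} has $\sqrt n\,\GWp(\hat\mu_n,\mu)\to\infty$ in probability.
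\end{theorem}

Gaussian distributions do better than the worst case. In Part (i) below, the case $p\le2$ and the divergence for $d=1$ and $(p-2)\tau^2>\sigma^2$ were obtained earlier in \cite{Wang}.

\begin{proposition}[Gaussian distributions]\label{prop:gauss}
The following hold.
\begin{enumerate}[(i)]
\item For $\mu=N(0,\tau^2I_d)$, the convergence \eqref{eq:null} holds with a finite limit if and only if either $(p-2)\tau^2<\sigma^2$, or $(p-2)\tau^2=\sigma^2$ and $d<\min\{p,4\}$.
\item Let $p>2$ and $\beta\in\R$, and let $\mu$ have density proportional to $\jb x^{-p\beta/(p-2)}e^{-(p-2)|x|^2/(2\sigma^2)}$. Then \eqref{J} holds if and only if $\beta<2-2d/p$, and \eqref{N} holds if and only if $\beta<4-d$.
\end{enumerate}
\end{proposition}

Thus, whenever $p>2$ and $d>2p/(p-2)$, there is a $\mu$ for which $\sL_p(\mu)$ is finite and yet \eqref{eq:null} fails. If $4\le d<p$, this $\mu$ can be taken Gaussian.

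\section{Remaining proofs}\label{sec:proofs}

\subsection{Proofs for Section \ref{sec:prelim}}

\subsubsection{Proof of Lemma \ref{lem:density}}
We have $\E\ell_X(y)=1$, hence $s\ge1$, and $\nabla\log f(y)=\E[(X-y)\ell_X(y)]$. By Jensen's inequality,
\[
e^{|\nabla\log f(y)|^2/2}\le\E\big[e^{|X-y|^2/2}\ell_X(y)\big]=\phi(0)/f(y).
\]
Thus $|\nabla\log f|\le\lambda$ and $|\nabla\lambda|=|\nabla\log f|/\lambda\le1$. Also $\lambda\to\infty$, because $f$ vanishes at infinity. Jensen's inequality with the weights $\ell_X^2/s^2$ gives
\[
\exp\big(s^{-2}\E[|X-y|^2\ell_X^2]\big)\le\phi(0)^2/(fs)^2\le e^{\lambda^2}.
\]
The last claim follows, since $\nabla\ell_x=(x-y-\nabla\log f)\ell_x$. \qed

\subsubsection{Proof of Lemma \ref{lem:linear}}
By the extended continuous mapping theorem, it suffices to treat deterministic sequences. Given $\epsilon>0$, approximate $h,h'$ within $\epsilon$ by $\tilde h=\cQ v$ and $\tilde h'=\cQ v'$, where $v,v'$ are smooth and compactly supported. The measure $\tilde h=-\operatorname{div}(fv)\,dy$ has mass zero and a bounded density with respect to $\rho$. So for large $n$, $\rho+n^{-1/2}\tilde h\ge\rho/2$ belongs to $\cP_p$, and Lemma \ref{lem:compare}(i) gives $\sqrt n\,\Wp(\kappa_n,\rho+n^{-1/2}\tilde h)\le C\epsilon$. The same holds for $\kappa_n'$. Apply Lemma \ref{lem:compare}(ii) to a small multiple of $(\tilde h,\tilde h')$, and let $\epsilon\downarrow0$. \qed

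\subsubsection{Proof of Lemma \ref{lem:lower}}
Every $\varphi\in C_0^\infty$ satisfies
\[
\varphi(y')-\varphi(y)\le|\nabla\varphi(y)|\,|y-y'|\,\one_{\{|y-y'|\le1\}}+C_\varphi|y-y'|^\alpha.
\]
Let $\pi_n$ be the optimal coupling of $\rho_n'$ and $\rho_n$. If $\varphi$ is supported in $B_{R-1}$, H\"older's inequality yields
\begin{equation}\label{eq:lower}
(\rho_n-\rho_n')(\varphi)\le\|\nabla\varphi\|_{L^q(\rho_n')}\Big(\int_{B_R\times B_R}|y-y'|^p\,d\pi_n\Big)^{1/p}+C_\varphi\Wp^\alpha(\rho_n,\rho_n').
\end{equation}
Enumerate $\cD=\{\varphi_1,\varphi_2,\dots\}$, and note that $\|\nabla\varphi_j\|_{L^q(\rho_n')}\le1+o_\Prob(1)$. Since $\alpha>1$, \eqref{eq:lower} and the finite-dimensional CLT give, for $t\ge0$,
\[
\limsup_n\Prob\big(\sqrt n\,\Wp(\rho_n,\rho_n')\le t\big)\le\Prob\Big(\max_{j\le N}G_\mu(\varphi_j)\le t\Big).
\]
Letting $N\to\infty$ proves (i).

For (ii), write $n^{p/2}\Wp^p(\rho_n,\rho)=I_n+I_n'$, where $I_n$ is the contribution of $B_{R_n}\times B_{R_n}$. By \eqref{eq:lower}, $I_n^{1/p}\ge\max_{j\le N}\sqrt n(\rho_n-\rho)(\varphi_j)-o_\Prob(1)$ for each $N$. Hence
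\[
\limsup_n\E e^{-I_n}\le\E e^{-\sL^p}=\lim_n\E e^{-I_n-I_n'}.
\]
So $\E[e^{-I_n}(1-e^{-I_n'})]\to0$. Since $I_n$ is tight, $I_n'\to0$ in probability. \qed

\subsubsection{Proof of Proposition \ref{prop:velocity}}
Suppose that $\sL<\infty$, and let $\varphi_1,\dots,\varphi_N\in C_0^\infty$. By \eqref{eq:GL}, a.s.\ $\sum_jt_jG_\mu(\varphi_j)\le\sL\|\sum_jt_j\nabla\varphi_j\|_q$ for all rational $t_j$, and hence for all real $t_j$. Put $t_j=\xi_j$ and take expectations:
\[
\sum_j(\varphi_j*\phi,\psi_j)_\mu\le(\E\sL^p)^{1/p}\Big(\E\Big\|\sum_j\xi_j\nabla\varphi_j\Big\|_q^q\Big)^{1/q}\le C\Big\|\Big(\sum_j|\nabla\varphi_j|^2\Big)^{1/2}\Big\|_q.
\]
Here $C$ does not depend on $N$. The left side is therefore a bounded linear functional of $(\nabla\varphi_j)_j$ on a subspace of $L^q(\rho;\ell^2(\R^d))$. By the Hahn--Banach theorem, there are vector fields $v_j$ with
\begin{equation}\label{eq:vj}
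\int\Big(\sum_j|v_j|^2\Big)^{p/2}d\rho<\infty,\qquad(\varphi*\phi,\psi_j)_\mu=\int\nabla\varphi\cdot v_j\,d\rho\quad(\varphi\in C_0^\infty).
\end{equation}
Then $V_x(y)=\sum_j\psi_j(x)v_j(y)$ is a velocity field.

Conversely, given a velocity field, the fields $v_j=\E[\psi_j(X)V_X]$ satisfy \eqref{eq:vj}. The series $\sum_j\xi_jv_j$ then converges in $L^p(\Prob\otimes\rho;\R^d)$, and $\cQ(\sum_j\xi_jv_j)$ is the required version of $G_\mu$. \qed

\subsection{Proofs for Section \ref{sec:null}}

\subsubsection{Proof of Proposition \ref{prop:small}}
Let $V$ and $v_j$ be as above. Since $p\le2$, \eqref{eq:energy} gives $\E\|V_X\|_p^p<\infty$. Testing on $\cD$ shows that $\cQ V_x=\gamma^x-\rho$ for $\mu$-a.e.\ $x$. Let $V_x^N=\sum_{j\le N}\psi_j(x)v_j$. By the finite-dimensional CLT, $n^{-1/2}\sum_iV^N_{X_i}\dto\sum_{j\le N}\xi_jv_j$. By Jensen's inequality,
\[
\sup_n\E\Big\|n^{-1/2}\sum_i(V_{X_i}-V_{X_i}^N)\Big\|_p^p\le\int\Big(\sum_{j>N}|v_j|^2\Big)^{p/2}d\rho\to0\quad\text{as }N\to\infty.
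\]
Hence $n^{-1/2}\sum_iV_{X_i}\dto\sum_j\xi_jv_j$ in $L^p(\rho;\R^d)$. Now apply $\cQ$. \qed

\subsubsection{Proof of Proposition \ref{prop:J}}
We regard $\ell(y)=(x\mapsto\ell_x(y))$ as a smooth function of $y$ with values in $L^2(\mu)$.

\smallskip
\underline{Step 1}. We show that $\sL<\infty$ implies \eqref{J}. The identity in \eqref{eq:vj} reads $\int\varphi\,(\ell,\psi_j)_\mu\,d\rho=\int\nabla\varphi\cdot v_j\,d\rho$, and it extends to compactly supported $C^1$ functions. Let $\zeta\in C_0^\infty$ satisfy $0\le\zeta\le1$ and $|\nabla\zeta|\le1$, and set
\[
\Phi=\zeta^ps^{p-2}\lambda^{-p}\ell,\qquad I=\int(\zeta s/\lambda)^p\,d\rho.
\]
Lemma \ref{lem:density} gives $\|\nabla\Phi\|_{L^2(\mu)}\le C(\zeta s/\lambda)^{p-1}$. Take $\varphi=(\Phi,\psi_j)_\mu$, sum over $j$, and use H\"older's inequality:
\[
\int\zeta^ps^{p-2}(s^2-1)\lambda^{-p}\,d\rho=\int(\Phi,\ell-1)_\mu\,d\rho\le CI^{1/q}.
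\]
The left side is at least $I-I^{1-2/p}$. So $I$ is bounded independently of $\zeta$, and letting $\zeta\uparrow1$ gives \eqref{J}.

\smallskip
\underline{Step 2}. From now on assume \eqref{J}. We show that
\begin{equation}\label{eq:posterior}
\lambda(y)^q\le C\,\E\big[\jb{X-y}^q\ell_X(y)\big].
\end{equation}
By Lemma \ref{lem:density}, each of $f,s,\lambda$ varies by a bounded factor on $B(y,1/\lambda(y))$. Thus \eqref{J} gives $s^pf\le C\lambda^{p+d}$, that is, $s^2\le C\lambda^{2+2d/p}e^{\lambda^2/p}$. Fix $\epsilon>0$ with $(1-\epsilon^2)/2>1/p$. If $|x-y|\le\epsilon\lambda(y)$, then $\ell_x(y)\ge ce^{(1-\epsilon^2)\lambda(y)^2/2}$. Therefore
\[
\E\big[\ell_X(y)\one_{\{|X-y|\le\epsilon\lambda(y)\}}\big]\le Cs(y)^2e^{-(1-\epsilon^2)\lambda(y)^2/2}\le1/2
\]
when $\lambda(y)$ is large. Since $\E\ell_X(y)=1$, this proves \eqref{eq:posterior} for large $\lambda(y)$. For bounded $\lambda(y)$ it is trivial.

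\smallskip
\underline{Step 3}. Let $\varphi$ be bounded and Lipschitz. Gaussian integration by parts with the field $z\jb z^{q-2}$, whose divergence is bounded because $q<2$, gives
\[
\int\jb z^q|\varphi|^q\,d\gamma^0\le C\int|\varphi|^q\,d\gamma^0+q\int(\jb z|\varphi|)^{q-1}|\nabla\varphi|\,d\gamma^0.
\]
By Young's inequality and translation,
\begin{equation}\label{eq:hardy}
\int\jb{y-x}^q|\varphi(y)|^q\,d\gamma^x(y)\le C\int(|\varphi|^q+|\nabla\varphi|^q)\,d\gamma^x.
\end{equation}
Integrating against $d\mu(x)$ and using \eqref{eq:posterior}, we get $\|\lambda\varphi\|_q\le C(\|\varphi\|_q+\|\nabla\varphi\|_q)$. Since $\lambda\to\infty$, the part of $\|\varphi\|_q$ outside a large fixed ball $B_{R_0}$ can be absorbed into the left side. The Poincar\'e inequality on $B_{R_0}$ then gives \eqref{eq:poincare}, with $b$ the Lebesgue average of $\varphi$ on $B_{R_0}$.

\smallskip
\underline{Step 4}. Let $T(r)=\rho(B_r^c)$ and $\Lambda(r)=\inf_{|y|\ge r}\lambda(y)$. If $|y|\ge r$, at least half of $B(y,1)$ lies outside $B_r$, and $\lambda\le2\lambda(y)$ there. Hence $T(r)\ge ce^{-2\Lambda(r)^2}$. For $r\ge R_0$ and $\delta>0$, Step 3 applied to $\varphi=1\wedge((|y|-r)_+/\delta)$ gives
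\[
\Lambda(r)^q\,T(r+\delta)\le C\delta^{-q}\,T(r).
\]
So the radii $t_k$ defined by $T(t_k)=2^{-k}$ satisfy $t_{k+1}-t_k\le C/\Lambda(t_k)\le Ck^{-1/2}$ for large $k$. Thus $T(r)\le Ce^{-cr^2}$. It follows that $\lambda(y)\asymp\jb y$. It also follows that $\mu$ is sub-Gaussian, because $\mu(B_r^c)\le2T(r)$.

\smallskip
\underline{Step 5}. Let $\BB$ be the space of functions $u$ with norm $\|u/\lambda\|_p<\infty$. We have $|\rho(u)|\le\|\lambda\|_q\|u\|_\BB$, so by \eqref{eq:poincare} the map $\cT u=(u-\rho(u))\rho$ is bounded from $\BB$ to $H$. Since $\sum_j(\ell,\psi_j)_\mu^2\le s^2$, Condition \eqref{J} makes $\Gamma=\sum_j\xi_j(\ell,\psi_j)_\mu$ a Gaussian element of $\BB$. As $\cT\Gamma$ is a version of $G_\mu$, we conclude that $\sL<\infty$. \qed

\medskip
For the next two proofs, let $r_n=\sqrt{\log n}$. Using sub-Gaussianity, fix $C_0$ such that $n\mu(B_{C_0r_n}^c)\to0$. Throughout, $n$ is large.

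\subsubsection{Proof of Proposition \ref{prop:suff}}
Let $A_n=\{x:|x|\le C_0r_n,\ e_n(x)\le1\}$. By \eqref{N},
\begin{equation}\label{eq:An}
n\mu(A_n^c)\to0,\qquad n\,\E[e_n(X)\one_{A_n}(X)]\to0.
\end{equation}
For $x\in A_n$, let $K_x=\{y:\ell_x(y)>n\}$, and let $\tilde\gamma^x$ be $\gamma^x$ conditioned on $K_x^c$. Set $\tilde\rho_n=n^{-1}\sum_i\tilde\gamma^{X_i}$ on the event $\Omega_n$ that all $X_i$ lie in $A_n$, and $\tilde\rho_n=\rho$ otherwise. Note that $\Prob(\Omega_n)\to1$.

\smallskip
\underline{Step 1}. We bound the cost of the truncation. Fix $\epsilon>0$ with $\epsilon^2<p-2$. We claim that $|y-x|>\epsilon r_n$ whenever $x\in A_n$ and $y\in K_x$. Otherwise, $\lambda$ and $|\nabla\log\ell_x|$ are at most $Cr_n$ on $B(y,1/r_n)$. On this ball we then have $\ell_x\ge cn$ and $\phi(\cdot-x)\ge cn^{-\epsilon^2/2}$. This gives $e_n(x)\ge cn^{p/2-1-\epsilon^2/2}r_n^{-p-d}>1$, a contradiction.

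Consequently $\lambda(y)\le C\jb{y-x}$ on $K_x$, and so
\begin{equation}\label{eq:kn}
k_n(x):=\int_{K_x}\jb{y-x}^{-p}\,d\gamma^x(y)\le Cn^{1-p/2}e_n(x).
\end{equation}
By the Cauchy--Schwarz inequality, $\gamma^x(K_x)^2\le Ck_n(x)$. In particular, $\gamma^x(K_x)\le1/2$. By H\"older's inequality, \eqref{eq:hardy}, and the Gaussian Poincar\'e inequality,
\[
(\gamma^x-\tilde\gamma^x)(\varphi)=\frac1{\gamma^x(K_x^c)}\int_{K_x}(\varphi-\gamma^x(\varphi))\,d\gamma^x\le Ck_n(x)^{1/p}\|\nabla\varphi\|_{L^q(\gamma^x)}.
\]
Lemma \ref{lem:compare}(i) with $\kappa=\gamma^x$ gives $\Wp^p(\gamma^x,\tilde\gamma^x)\le Ck_n(x)$. Averaging the couplings, we find on $\Omega_n$ that
\[
n^{p/2}\Wp^p(\rho_n,\tilde\rho_n)\le C\sum_ie_n(X_i)=o_\Prob(1).
\]

\smallskip
\underline{Step 2}. Let $u_x=d\tilde\gamma^x/d\rho$ for $x\in A_n$, and $u_x=0$ otherwise. Set $Z_n=n^{-1/2}\sum_i(u_{X_i}-1)$. On $\Omega_n$ we have $\sqrt n(\tilde\rho_n-\rho)=\cT Z_n$, so it suffices to show that $Z_n\dto\Gamma$ in $\BB$.

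Let $t_n(x)=2\gamma^x(K_x)$ on $A_n$, and $t_n(x)=1$ elsewhere. Then $n\E t_n(X)^2\to0$ by \eqref{eq:An} and \eqref{eq:kn}, and
\[
0\le u_x\le2\ell_x\one_{\{\ell_x\le n\}},\qquad|u_x-\ell_x|\le t_n(x)\ell_x+\ell_x\one_{\{\ell_x>n\}}.
\]
Hence, pointwise in $y$,
\[
|\E Z_n|\le s\,\big(n\E t_n(X)^2\big)^{1/2}+\min\{\sqrt n,\,s^2/\sqrt n\}.
\]
The minimum is at most $s$ and tends to zero. So $\|\E Z_n\|_\BB\to0$ by \eqref{J} and dominated convergence. Rosenthal's inequality gives $\E|Z_n-\E Z_n|^p\le C(s^p+n^{1-p/2}\E u_X^p)$ pointwise. Moreover, $n^{-p/2}\|u_x\|_\BB^p\le2^pe_n(x)\one_{A_n}(x)$. Using \eqref{eq:An}, we obtain
\begin{equation}\label{eq:Ztail}
\limsup_n\E\|Z_n\one_{B_R^c}\|_\BB^p\le C\int_{B_R^c}(s/\lambda)^p\,d\rho,
\end{equation}
which tends to zero as $R\to\infty$.

On a fixed ball $B_R$ we have $\ell_x\le C_R\le n$ for all $x$. So on $B_R$, the function $Z_n$ differs from $n^{-1/2}\sum_i(\ell_{X_i}-1)$ by at most $C_R(\sum_it_n(X_i)^2)^{1/2}=o_\Prob(1)$. The CLT for bounded variables in $L^p$ gives $Z_n\one_{B_R}\dto\Gamma\one_{B_R}$. Together with \eqref{eq:Ztail}, this completes the proof. \qed

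\subsubsection{Proof of Proposition \ref{prop:nec}}
We show that $\sum_ie_n(X_i)=o_\Prob(1)$. This gives $(\E e^{-e_n(X)})^n\to1$, and hence \eqref{N}. Set $\delta=1/r_n$ and $\tau_n=\delta^{-p}n^{-p/2}$.

\smallskip
\underline{Step 1}. We discretize $e_n$. Let $D_n=\{c_0r_n\le|y|\le C_1r_n\}$, and suppose that $|x|\le C_0r_n$. For $|y|<c_0r_n$ we have $\ell_x(y)\le e^{\lambda(y)^2/2}\le Cn^{c_0^2}$, so this region contributes at most $Cn^{pc_0^2-p/2}$ to $e_n(x)$. The region $|y|>C_1r_n$ contributes at most $n^{p/2-1}\gamma^x(B_{C_1r_n}^c)$. Choose $c_0$ small and $C_1$ large, so that both bounds are $o(1/n)$ uniformly in $x$.

Let $(y_j)$ be a maximal $\delta$-separated subset of $D_n$. The balls $O_j=B(y_j,3\delta)$ have bounded overlap. On each of them $\lambda\asymp r_n$, and $f$ and $\ell_x$ vary by a bounded factor. Define
\[
\chi_j(y)=1\wedge(2-|y-y_j|/\delta)_+,\qquad w_j=\rho(\chi_j),\qquad b_{ij}=\frac{\gamma^{X_i}(\chi_j)}{nw_j},\qquad U_j=\sum_ib_{ij}-1.
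\]
Then $w_j\asymp\rho(O_j)$, $\sum_jw_j\le C$, and $\E b_{ij}=1/n$. If $|X_i|\le C_0r_n$, then $\ell_{X_i}/n\asymp b_{ij}$ on $O_j$. So, with probability tending to one,
\begin{equation}\label{eq:discrete}
\sum_ie_n(X_i)\le o(1)+C\tau_n^{-1}\sum_jw_j\sum_i\Theta(b_{ij}).
\end{equation}

\smallskip
\underline{Step 2}. We bound $U_j$ by the local transport cost. With $\pi_n$ as in Lemma \ref{lem:lower}(ii), let
\[
z_j=\delta^{-p}\int_{\{y\in O_j\text{ or }y'\in O_j\}}|y-y'|^p\,d\pi_n(y,y').
\]
We have $w_j|U_j|\le\int|\chi_j(y')-\chi_j(y)|\,d\pi_n$. By H\"older's inequality, the pairs with $y\in O_j$ contribute at most $\rho(O_j)^{1/q}z_j^{1/p}$. A pair with $y\notin O_j$ contributes only if $y'\in O_j$ and $|y-y'|\ge\delta$, so these pairs contribute at most $z_j$. Thus $|U_j|\le C(z_j/w_j)^{1/p}+z_j/w_j$, which implies $w_j\Theta(|U_j|)\le Cz_j$. Lemma \ref{lem:lower}(ii) with $R_n=c_0r_n/2$ now gives
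\begin{equation}\label{eq:U}
\sum_jw_j\Theta(|U_j|)=o_\Prob(\tau_n).
\end{equation}

\smallskip
\underline{Step 3}. We pass from $U_j$ to its summands. Let $M_j=(\sum_ib_{ij}^2\one_{\{b_{ij}\ge4/n\}})^{1/2}$. Let $b_{ij}',U_j'$ be computed from an independent sample, let $\varepsilon_i$ be independent random signs, and set $S_j=\sum_i\varepsilon_i(b_{ij}-b_{ij}')$. The vectors $(S_j)_j$ and $(U_j-U_j')_j$ have the same law. So \eqref{eq:U} gives $\sum_jw_j(1\wedge|S_j|^p)=o_\Prob(\tau_n)$.

Condition on $X_1,\dots,X_n$. By Markov's inequality, $\Prob(b_{ij}'\le2/n)\ge1/2$. So by \eqref{eq:reverse}, for each $j$ we have $\sum_i(b_{ij}-b_{ij}')^2\ge M_j^2/16$ with conditional probability at least $1/4$. The Paley--Zygmund inequality for the signs then gives $|S_j|\ge cM_j$ with conditional probability at least $c$. Applying \eqref{eq:reverse} again, now over $j$, we get
\[
\sum_jw_j(1\wedge|S_j|^p)\ge c\sum_jw_j(1\wedge M_j^p)
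\]
with conditional probability at least $c$. Therefore
\begin{equation}\label{eq:M}
\sum_jw_j(1\wedge M_j^p)=o_\Prob(\tau_n).
\end{equation}
Finally, since $p>2$ and $\Theta(u)=u^p\wedge u$,
\[
\sum_i\Theta(b_{ij})\le\min\{M_j^p+4^pn^{1-p},\,1+|U_j|\}\le2(1\wedge M_j^p)+2\Theta(|U_j|)+4^pn^{1-p}.
\]
The last inequality is checked separately for $|U_j|\le1$ and $|U_j|>1$. As $n^{1-p}=o(\tau_n)$, the conclusion follows from \eqref{eq:discrete}--\eqref{eq:M}. \qed

\subsection{Proofs for Section \ref{sec:alt}}

\subsubsection{Proof of Proposition \ref{prop:alt}}
We start with a maximal inequality in which the cutoff need not be regular. Fix $M>0$. For $R\ge1$, let $\cG_R$ be the class of functions of the form $u(x)=\inf_{y\in B_R}\{|x-y|^p-v(y)\}$ that satisfy $\sup_{B_R}|u|\le MR^p$.

\begin{lemma}\label{lem:chain}
Let $\chi:\R^d\to[0,1]$ be measurable and vanish outside $B_R$. Then
\begin{gather}
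\sqrt n\,\E\big[|\rho_n-\rho|(\chi)\big]\le CR^{d/2}\sqrt{\rho(\chi)},\label{eq:TV}\\
\sqrt n\,\E\Big[\sup_{u\in\cG_R}|(\rho_n-\rho)(\chi u)|\Big]\le C\omega(R)\sqrt{\rho(\chi)},\label{eq:chain}
\end{gather}
where $C$ depends only on $p,d,M$.
\end{lemma}

\begin{proof}
The density of $\rho_n$ at $y$ has variance at most $\phi(0)f(y)/n$. So the left side of \eqref{eq:TV} is at most $C\int\chi\sqrt f\,dy$, and the Cauchy--Schwarz inequality gives \eqref{eq:TV}.

Next we recall the covering number bound (cf.\ \cite{MNW,HSM})
\begin{equation}\label{eq:entropy}
\log N\big(\epsilon R^p,\cG_R,L^\infty(B_R)\big)\le C\epsilon^{-d/\alpha},\qquad0<\epsilon\le1.
\end{equation}
By scaling, take $R=1$. By Bronshtein's theorem \cite{Bron}, the concave functions on a fixed cube that are bounded by $A$ and $A$-Lipschitz have $\epsilon$-entropy at most $C(A/\epsilon)^{d/2}$ in the uniform norm. If $p\ge2$, then $u-C|x|^2$ is such a function with $A=C$. If $p<2$, replace $|x-y|^p$ by $(|x-y|^2+\epsilon^{2/p})^{p/2}$. This changes $u$ by at most $\epsilon$, and the new cost has Hessian at most $p\epsilon^{1-2/p}I_d$. The same argument then applies with $A=C\epsilon^{1-2/p}$, which proves \eqref{eq:entropy}.

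If $|u|\le b$ on $B_R$, then $((\chi u)*\phi)^2\le b^2(\chi*\phi)$, and $\mu(\chi*\phi)=\rho(\chi)$. For $N$ such functions, symmetrization and the sub-Gaussian maximal inequality therefore give
\[
\sqrt n\,\E\max_u|(\rho_n-\rho)(\chi u)|\le Cb\sqrt{\rho(\chi)\log(2N)}.
\]
Chain along $2^{-j}R^p$-nets of $\cG_R$ for $0\le j\le J$, where $2^J\asymp R^\alpha$. The residual functions are bounded by $CR^{p-\alpha}$, and we control them by \eqref{eq:TV}. The left side of \eqref{eq:chain} is thus at most
\[
CR^p\sqrt{\rho(\chi)}\Big(\sum_{j=0}^J2^{j(d/(2\alpha)-1)}+R^{d/2-\alpha}\Big)\le C\omega(R)\sqrt{\rho(\chi)}.\qedhere
\]
\end{proof}

We turn to the proposition.

\smallskip
\underline{Step 1}. Let $\pi$ be the optimal coupling of $\rho$ and $\eta$. Let $S_0=B_1\times B_1$ and $S_k=\{(x,y):2^{k-1}<|x|\vee|y|\le2^k\}$ for $k\ge1$, and set $w_k=\pi(S_k)$. Write the marginals of $\pi|_{S_k}$ as $\chi_k\rho$ and $\chi_k'\eta$. The functions $\chi_k,\chi_k'$ take values in $[0,1]$ and vanish outside $B_{2^k}$, and $\sum_k\chi_k=\sum_k\chi_k'=1$ Lebesgue-a.e. Since $w_k\le(\mu+\nu+2\gamma^0)(B_{2^{k-2}}^c)$ for $k\ge1$, Condition \eqref{eq:tail} gives
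\begin{equation}\label{eq:wk}
\sum_k\omega(2^k)\sqrt{w_k}<\infty.
\end{equation}
We have $g(x)\le|x|^p-g^c(0)$ and $g^c(y)\le|y|^p-g(0)$ everywhere, and $g(x)+g^c(y)\ge0$ on the support of $\pi$. Hence $|g|\le C2^{kp}$ a.e.\ on $\{\chi_k>0\}$, and likewise for $g^c$ on $\{\chi_k'>0\}$. Since $\omega(r)\ge r^p$, it follows from \eqref{eq:wk} that $g\in L^2(\rho)$ and $g^c\in L^2(\eta)$. A variance bound also gives
\begin{equation}\label{eq:gk}
\sqrt n\,\E\big[|(\rho_n-\rho)(\chi_kg)|+|(\eta_n-\eta)(\chi_k'g^c)|\big]\le C2^{kp}\sqrt{w_k}.
\end{equation}

\smallskip
\underline{Step 2}. Let $(g_n,g_n^c)$ be potentials for $(\rho_n,\eta_n)$. By Lemma \ref{lem:duality}(ii), a.s.\ there are constants $b_n,b_n'$ such that $g_n-b_n\to g$ and $g_n^c-b_n'\to g^c$ locally uniformly. Take $R$ with $\rho(B_R),\eta(B_R)>1/2$. For large $n$, the optimal coupling of $\rho_n$ and $\eta_n$ charges $B_R\times B_R$. So the minimum of $|x-y|^p-g_n(x)-g_n^c(y)$ on this set is zero, as it is for $(g,g^c)$. Hence $b_n+b_n'\to0$, and we may normalize so that $(g_n,g_n^c)\to(g,g^c)$ locally uniformly.

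Now $\Delta_n=\sum_k\Delta_{n,k}$, where $\Delta_{n,k}=\rho_n(\chi_k(g_n-g))+\eta_n(\chi_k'(g_n^c-g^c))$. Suppose that $u,v$ are bounded measurable functions on $B_{2^k}$ with
\begin{equation}\label{eq:majorant}
u\ge g_n,\qquad v\ge g_n^c,\qquad u(x)+v(y)\le|x-y|^p.
\end{equation}
Then $\rho(\chi_k(u-g))+\eta(\chi_k'(v-g^c))=\int_{S_k}(u(x)+v(y)-|x-y|^p)\,d\pi\le0$. Therefore
\begin{equation}\label{eq:block}
\Delta_{n,k}\le(\rho_n-\rho)(\chi_k(u-g))+(\eta_n-\eta)(\chi_k'(v-g^c)).
\end{equation}

\smallskip
\underline{Step 3}. Fix $K$. For $k\le K$, take $(u,v)=(g_n,g_n^c)$. For $k>K$ and $R=2^k$, take
\[
u(x)=\inf_{y\in B_R}\{|x-y|^p-g_n^c(y)\},\qquad v(y)=\inf_{x\in B_R}\{|x-y|^p-u(x)\}.
\]
These functions satisfy \eqref{eq:majorant} and have oscillation at most $(2R)^p$ on $B_R$. Also $g_n(0)\le u(0)\le-v(0)\le-g_n^c(0)$. So for large $n$, simultaneously for all $k>K$, both belong to $\cG_R$ with $M=2^p+1+|g(0)|+|g^c(0)|$.

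Let $\epsilon>0$. By \eqref{eq:block} and local uniform convergence, a.s.\ for all large $n$,
\begin{align*}
\Delta_n\le{}&\epsilon\,(|\rho_n-\rho|+|\eta_n-\eta|)(B_{2^K})\\
&+\sum_{k>K}\sup_{u,v\in\cG_{2^k}}\big|(\rho_n-\rho)(\chi_k(u-g))+(\eta_n-\eta)(\chi_k'(v-g^c))\big|.
\end{align*}
By Lemma \ref{lem:chain} and \eqref{eq:gk}, the right side has expectation at most
\[
Cn^{-1/2}\Big(\epsilon\,2^{Kd/2}+\sum_{k>K}\omega(2^k)\sqrt{w_k}\Big).
\]
Apply Markov's inequality, and let $n\to\infty$, then $\epsilon\downarrow0$, and then $K\to\infty$. \qed

\subsubsection{Proof of Proposition \ref{prop:counter}}
The remainder $\Delta_n$ is the optimal transport cost between $\rho_n$ and $\eta_n$ for the cost $D(x,y)=|x-y|^p-g(x)-g^c(y)$. Given $\mu$, we use two choices of $\nu$ for which $\eta$ is the image of $\rho$ under a bijection $T$. Write $z=x'-x$.

\emph{Translation.} Let $\nu$ be the law of $X+\mathbf e$. Set $Tx=x+\mathbf e$, $g(x)=-px_1$, and $g^c(y)=py_1+1-p$. Then $D(x,Tx')=|\mathbf e+z|^p-1-pz_1$, which is at least $c|z|^p$ for $|z|\ge1$.

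\emph{Dilation, for $p>2$.} Let $\nu$ be the law of $2X$ convolved with $N(0,3I_d)$. Set $Tx=2x$, $g(x)=-|x|^p$, and $g^c(y)=2|y/2|^p$. By convexity of $t\mapsto t^{p/2}$,
\[
D(x,Tx')=|x'+z|^p+|x'-z|^p-2|x'|^p\ge p|x'|^{p-2}|z|^2.
\]
In both cases $D\ge0$, with equality on the graph of $T$. So these are indeed the potentials.

\smallskip
\underline{The case $m<m_*$}. If $p>2$ and $d>4$, use the dilation and set $\theta=2$. Otherwise use the translation and set $\theta=p$. In either case $m_*=2p+(d-2\theta)_+$. Choose $m'\in(m,m_*)$ with $m'>p\vee2$, and with $m'>2p$ in the dilation case. Let $\mu$ have density proportional to $\jb x^{-d-m'}$. Then the required integrability conditions hold. Since $m'<m_*$, we can choose $\beta\in(0,d)$ with
\[
\epsilon:=p-m'/2+\beta(1/2-\theta/d)>0.
\]
Define $R$ by $n=R^{m'+\beta}$, and let $h=c_1R^{1-\beta/d}$. Let $S$ be the set of points $x'$ with $R\le|x'|\le2R$ that lie at distance at least $2h$ from every $X_i$. With probability tending to one, at most $CR^\beta$ of the $X_i$ lie outside $B_{R/2}$. If $c_1$ is small, $S$ then has volume at least $cR^d$, so $\rho(S)\ge cR^{-m'}$. Since $nR^{-m'}\to\infty$, Chebyshev's inequality, applied conditionally on the $X_i$, gives $\eta_n(TS)\ge\rho(S)/2$ with probability tending to one.

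On the other hand, $\rho_n$ gives mass at most $\gamma^0(B_h^c)=o(R^{-m'})$ to the points farther than $h$ from all the $X_i$. So every coupling of $\rho_n$ and $\eta_n$ gives mass at least $cR^{-m'}$ to pairs $(x,Tx')$ with $x'\in S$ and $|x-x'|\ge h$. With probability tending to one,
\[
\sqrt n\,\Delta_n\ge c\sqrt n\,R^{-m'}R^{p-\theta}h^\theta\ge cR^\epsilon\to\infty.
\]

\smallskip
\underline{The case $m=2p$}. Use the translation. Let $X$ take values in $\{0\}\cup\{2^k\mathbf e:k\ge1\}$, with
\[
t_k:=\Prob(|X|\ge2^k)=2^{-2pk}k^{-3/2}.
\]
Then $\E|X|^{2p}<\infty$. Let $\hat t_k$ be the empirical version of $t_k$. Let $t_k'=t_k$ in the one-sample case, and otherwise let $t_k'$ be the empirical version based on the $Y_i-\mathbf e$. For $k\ge2$, let $E_k$ be the set of pairs $(x,Tx')$ such that $x_1$ and $x_1'$ lie on opposite sides of $[0.6\cdot2^k,\,0.9\cdot2^k]$. Then $D\ge c\sum_k2^{kp}\one_{E_k}$, and every coupling of $\rho_n$ and $\eta_n$ gives $E_k$ mass at least $|\hat t_k-t_k'|-Ce^{-c4^k}$.

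Restrict to $c_2\log n\le k\le2c_2\log n$, with $c_2$ so small that $nt_k\to\infty$ uniformly. By the binomial CLT, each of the events $\sqrt n|\hat t_k-t_k'|\ge\sqrt{t_k}$ has probability at least $c$. By \eqref{eq:reverse}, with probability at least $c$,
\[
\sqrt n\,\Delta_n\ge c\sum_kk^{-3/4}-o(1)\ge c(\log n)^{1/4}.
\]
This completes the proof. \qed

\subsection{Proofs for Section \ref{sec:subG}}
We begin with two observations. First, $\sL_p(\mu)$ is nondecreasing in $p$, by Jensen's inequality. Second, let $p>2$ and $M(x)=\|\ell_x/\lambda\|_p$. Then $e_n\le(M/\sqrt n)^p$, so
\[
n\,\E[e_n(X)\wedge1]\le p\int_0^1u^{p-1}\,n\Prob\big(M(X)>u\sqrt n\big)\,du.
\]
By dominated convergence, \eqref{N} holds if $t^2\Prob(M(X)>t)\to0$ as $t\to\infty$. Also $\|s/\lambda\|_p^2\le\E M(X)^2$ by Minkowski's inequality. Hence
\begin{equation}\label{eq:easy}
\E\|\ell_X\|_p^2<\infty\quad\text{implies \eqref{J} and \eqref{N}.}
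\end{equation}

\subsubsection{Proof of Theorem \ref{thm:subG}}
For $p\le2$, $a_p$ is the smaller root of $(1+a)^2=2qa$. For $p\ge2$, it is the larger root of $(1+a)^2=2pa$. We write $\theta=(1+a)/2$.

\smallskip
\underline{Sufficiency}. Partition $\R^d$ into unit cubes. Let $Q$ be one with center $z$ and $\mu(Q)>0$. For $x\in Q$ and $t\in[0,1]$, the ratio $\phi(y-tx)/\phi(y-tz)$ lies between $e^{-C(\jb y+|z|)}$ and its reciprocal. In particular,
\[
f(y)\ge\mu(Q)\phi(y-z)e^{-C(\jb y+|z|)},\qquad f(y)\ge\phi(y)e^{-C\jb y},
\]
where the second bound is the first one for a fixed cube. For $0\le b\le(p-1)\wedge(p/2)$, apply the first bound to $f^{-b}$ and the second to $f^{b+1-p}$. By \eqref{eq:subG}, $\mu(Q)\le e^{-a|z|^2/2+C\jb z}$. A Gaussian integral then gives
\begin{equation}\label{eq:cube}
\mu(Q)^{p/2}\int\sup_{x\in Q}\ell_{tx}^p\,d\rho\le\exp\Big\{\Big(F(t,b)-\frac{pa}2\Big)\frac{|z|^2}2+C\jb z\Big\},
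\end{equation}
where $F(t,b)=(pt-b)^2-pt^2+2\theta b$.

If $p>2$, take $t=1$ and $b=(p-u)/2$ with $u=\sqrt{p(p-2)}$. Then $F(1,b)-pa/2=u(a_p-a)/2<0$. Summing the $(2/p)$th powers of \eqref{eq:cube} over $Q$ gives $\E\|\ell_X\|_p^2<\infty$, and \eqref{eq:easy} applies.

If $p=2$, then $a>a_{p'}$ for some $p'>2$, and $\sL_2(\mu)\le\sL_{p'}(\mu)<\infty$.

If $p<2$, we may assume $a_p<a\le1$, so that $(p-1)\theta^2<pa/2$. Let $b(t)$ be the point of $[0,p-1]$ nearest to $pt-\theta$. On the interval where $b(t)=pt-\theta$, we have
\[
F(t,b(t))=(p-1)\theta^2-p(t-\theta)^2.
\]
On each of the two remaining subintervals of $[0,1]$, $F(t,b(t))$ is convex in $t$. It equals $0$ at $t=0$ and $(p-1)(2\theta-1)$ at $t=1$. So $F(t,b(t))\le(p-1)\theta^2$ on $[0,1]$. The field $V_x=x\int_0^1\ell_{tx}\,dt$ satisfies $\int\nabla\varphi\cdot V_x\,d\rho=(\gamma^x-\gamma^0)(\varphi)$, and by \eqref{eq:cube},
\[
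\int(\E|V_X|^2)^{p/2}d\rho\le C\sum_Q\jb z^p\mu(Q)^{p/2}\int_0^1\!\!\int\sup_{x\in Q}\ell_{tx}^p\,d\rho\,dt<\infty.
\]
Thus $V_x-\E V_X$ is a velocity field, and $\sL<\infty$. In each of the three cases, Theorem \ref{thm:main} gives the claim.

\smallskip
\underline{Sharpness}. We use widely spaced atoms, as in \cite{GGNP,BJPR}. Fix $0<a<a_p$, with $a>1$ if $p>2$. Let
\[
\mu=w_0\delta_0+\sum_{k\ge1}e^{-aR_k^2/2}\delta_{R_k\mathbf e},\qquad w_0>0,\quad R_{k+1}/R_k\to\infty.
\]
This measure satisfies \eqref{eq:subG} with every constant smaller than $a$. As $a$ can be arbitrarily close to $a_p$, it suffices by Lemma \ref{lem:lower}(i) to show that $\sL=\infty$. Otherwise \eqref{eq:GL} gives $\Var_\mu(\varphi*\phi)\le C\|\nabla\varphi\|_q^2$, which extends to bounded Lipschitz $\varphi$ by truncation and mollification.

Take $\varphi_k(y)=1\wedge(y_1-\theta R_k)_+$. Since $a+(\theta-1)^2=\theta^2$, we have $\|\nabla\varphi_k\|_q^q\le e^{-\theta^2R_k^2/2+o(R_k^2)}$. Comparing the atoms at $0$ and $R_k\mathbf e$ gives
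\[
\Var_\mu(\varphi_k*\phi)\ge\exp\big\{-\big(a/2+(\theta-1)_+^2\big)R_k^2-o(R_k^2)\big\}.
\]
It follows that $\theta^2/q-a/2-(\theta-1)_+^2\le0$. But this quantity equals $[(1+a)^2-2qa]/(4q)$ for $p\le2$ and $[2pa-(1+a)^2]/(4p)$ for $p>2$. It is positive in both cases, a contradiction. \qed

\subsubsection{Proof of Proposition \ref{prop:gauss}}
\underline{Part (i)}. For $\mu=N(0,\tau^2I_d)$, we have $\lambda\asymp\jb y$, and Gaussian integrals give
\[
s^pf=C\exp\Big\{-\frac{(1-(p-2)\tau^2)|y|^2}{2(1+\tau^2)(1+2\tau^2)}\Big\},\qquad\|\ell_x\|_p^2=C\exp\Big\{\frac{(p-1)|x|^2}{1+p\tau^2}\Big\}.
\]
Let $p>2$. If $(p-2)\tau^2>1$, then \eqref{J} fails. If $(p-2)\tau^2<1$, then \eqref{eq:easy} applies. The case of equality is Part (ii) with $\beta=0$. For $p\le2$, use $\sL_p\le\sL_{p'}$ with $p'>2$ close to $2$.

\smallskip
\underline{Part (ii)}. Set $k=p\beta/(p-2)$. For a fixed centered Gaussian vector $Z$ and $r\in\R$, we have $\E\jb{x+Z}^r\asymp\jb x^r$. Completing squares therefore gives $\lambda\asymp\jb y$ and
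\begin{gather*}
f\asymp\jb y^{-k}e^{-(p-2)|y|^2/(2p-2)},\qquad(s/\lambda)^pf\asymp\jb y^{p\beta/2-p},\\
(\ell_x/\lambda)^pf\asymp\jb y^{k(p-1)-p}e^{-|y-px/2|^2+p(p-2)|x|^2/4}.
\end{gather*}
The second relation settles \eqref{J}. The third gives $M(x)^2\asymp\jb x^{k+\beta-2}e^{(p-2)|x|^2/2}$, and it shows that $B(px/2,1)$ carries at least a fixed fraction of the integral $M(x)^p$. Since $\mu(B_r^c)\asymp r^{d-2-k}e^{-(p-2)r^2/2}$ for large $r$,
\[
t^2\,\Prob(M(X)>t)\asymp(\log t)^{(d+\beta-4)/2}\quad\text{as }t\to\infty.
\]
So \eqref{N} holds if $\beta<4-d$.

If $\beta\ge4-d$, consider the set of $x$ with $M(x)\ge\sqrt n$ and $(p-2)|x|^2/2\le\log n+\sqrt{\log n}$. It has $\mu$-measure at least $c/n$, and $(p-2)|x|^2/2\sim\log n$ on it. For such $x$ and $y\in B(px/2,1)$, we have $\ell_x(y)=n^{(3p-2)/(4p-4)+o(1)}\le n$, because $p>2$. Hence $e_n(x)\ge c(M(x)/\sqrt n)^p\ge c$, and \eqref{N} fails. \qed

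\section{Concluding remarks}\label{sec:conclusion}

We have characterized the distributions for which the one-sample null limit \eqref{eq:null} holds, and we have found the moment threshold for asymptotic normality under the alternative. Two boundary questions are not settled here. First, when $d>2\alpha$, we do not know whether a moment of order exactly $m_*$ suffices in Theorem \ref{thm:main}(iv). We have proved it only under the slightly stronger Condition \eqref{eq:tail}. For $d\le2\alpha$, Part (v) shows that such a moment does not suffice. Second, when $p>2$ and \eqref{J} holds but \eqref{N} fails, we have shown that $\sL_p(\mu)$ is not the one-sample limit. We have not determined the actual asymptotics of the one- or two-sample distance in that regime.

\end{document}
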